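# Convergence of Dynamic Traffic Assignment without Monotonicity

Claude

*Autonomous unpublished manuscript*

## Abstract

Dynamic traffic equilibria are computed, and justified as predictions, by repeatedly shifting flow from slow routes to faster ones. The known convergence theorems for such iterations require a form of monotonicity that is not available in general Vickrey queueing networks. We prove global convergence without it, for a broad class of update rules, on every network with a common origin, a common destination or, more generally, a hub. Let $\varphi(r)$ bound the rate at which flow leaves a route that is slower than the best one by $r$.

1. If $\varphi$ vanishes on an arbitrarily small interval $[0,\varepsilon]$, the total volume of all route changes is finite. In particular, the fixed-point algorithm with an indifference band converges in norm to an $\varepsilon$-equilibrium, from every start and for every constant step size.
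2. Without a band, the mean equilibrium gap tends to zero for all rules in the class **if and only if** $\int_0^1\log\varphi(r)\,dr=-\infty$.
3. Successive averaging with an arbitrarily small constant step can stay away from equilibrium forever, on a network with one commodity and three routes.

The first result extends to arbitrary networks with electric vehicles once the band exceeds a parameter that measures overtaking. We bound this parameter in two settings and show that the condition cannot be dropped.

## 1 Introduction

Dynamic traffic assignment (DTA) predicts traffic by an equilibrium in which no driver can arrive earlier on another route. Such equilibria exist in great generality. Graf, Harks and Palkar [5] proved this even for electric vehicles (EVs), whose routes are constrained by a battery. To find an equilibrium, one loads the network, moves some flow to faster routes, and repeats. Three update rules are standard:

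- the *fixed-point algorithm*, a projection step that is used in [4, 5, 6];
- *route swapping* at a rate proportional to the difference in cost [19, 13];
- *successive averages*, which move a fraction of all drivers to a fastest route [15].

The same rules serve as models of how commuters adapt from day to day. Their convergence therefore matters both for computation and for the claim that equilibria describe traffic.

The available proofs rest on monotonicity of the map from route flows to travel times, or on a relaxation of it. Han, Eve and Friesz [6, Table 1] list nine algorithms, each needing such a hypothesis, and describe the resulting lack of guarantees as a major obstacle. In the Vickrey model, monotonicity is known when every route has a single bottleneck. Beyond that, the iterations are run as heuristics, even for one origin and one destination.

### 1.1 Our Contribution

We study route choice with given departure times in the Vickrey model.

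1. We describe update rules by one inequality. It limits the outflow from a route by a *response function* $\varphi$ of its regret, and it lets good routes receive a share of whatever flow moves. We also assign to every instance an *overtaking loss* $\omega\ge0$, which is zero if the instance has a hub.
2. Our main result is Theorem 4.1. An indifference band wider than $\omega$ forces the sequence of flows to have finite length. If $\omega=0$ and $\int_0^1\log\varphi=-\infty$, the mean movement vanishes even without a band. Thus a one-line change of the fixed-point algorithm makes it globally convergent on hub networks of any topology and with arbitrary bounded inflows.
3. The integral condition is exactly right for our class (Theorem 5.1). Some condition is also needed for the classical rules themselves: successive averages with a constant step fail with two bottlenecks (Theorem 5.3).
4. For EVs with a common destination, $\omega=0$ if queues form only at charging stations and identical vehicles recharge fully and free of charge. In mixed traffic on a hub network, $\omega$ is at most proportional to the volume of EVs. In general, the update of [5] can cycle even if all vehicles share their origin and destination (Theorem 5.4).

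Our bounds are exponential in $1/\varepsilon$, which is unavoidable for the class as a whole (Remark 5.2). We do not decide whether the unmodified fixed-point algorithm drives the gap to zero on hub networks.

### 1.2 Related Work

**Convergence under monotonicity.** Mounce [13, 14] proved convergence of Smith's swapping dynamics [19] for networks with one bottleneck per route. Mounce and Carey [15] analysed successive averages by a descent argument. Indifference bands go back to Mahmassani and Chang [12]. Han, Szeto and Friesz [7] built them into the fixed-point algorithm. They proved convergence under a strong monotonicity assumption and observed it empirically without one. We prove it for the route-choice version of their algorithm on all hub networks.

**Ordering the drivers.** With a single origin, later drivers cannot delay a driver who reaches every node as early as possible. This observation underlies the constructions of equilibria by Kuwahara and Akamatsu [11] and by Koch and Skutella [10]. Cao et al. [2] use a version for atomic players with a common destination. Lemma 3.5 adapts this idea.

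For finitely many players, the ordering yields convergence of suitable best and better responses; see Hoefer et al. [8] and Satsukawa, Wada and Iryo [17]. These are the closest earlier results. They settle the players one at a time. In a flow there is no first player, and no group of drivers need ever stop moving. Theorems 5.1 and 5.3 show that convergence can indeed fail in the fluid model.

**Stability.** Olver, Sering and Vargas Koch [16] showed that $\varepsilon$-equilibria approach the exact equilibrium for one commodity with constant inflow. They motivate $\varepsilon$-equilibria as the plausible outcome of repeated play, and our results supply processes with that outcome. Departure time choice, which we do not consider, is known to be unstable; see [1] and its references. The examples in Sections 5.2 and 5.3 are in the spirit of the cycles of Shapley [18] and Jordan [9] in finite games.

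## 2 The Model

We use the walk-based model of [5].

### 2.1 The Vickrey Network Model

Let $G=(V,E)$ be a finite directed graph with capacities $\nu_e>0$ and transit times $\tau_e>0$. Each commodity $i$ in a finite set $I$ has

- a source $s_i$ and a sink $t_i\ne s_i$;
- a measurable inflow rate $u_i:[0,T]\to[0,U]$, where $U\ge1$;
- a finite nonempty set $\mathcal W_i$ of $s_i,t_i$-walks.

For EVs, $G$ is the battery-extended graph and $\mathcal W_i$ is a finite dominating set of energy-feasible walks [5, Section 4].

A *walk-flow* $h$ consists of measurable functions $h_i^W:[0,T]\to\mathbb R_{\ge0}$ with $\sum_{W\in\mathcal W_i}h_i^W=u_i$. We write $K$ for the set of walk-flows and $\|h\|=\sum_{i,W}\int_0^T|h_i^W|$.

Every $h\in K$ has a unique network loading [3], [5, Lemma 3.1]. For a triple $a=(i,W,j)$, let $F_a^+$ and $F_a^-$ be the cumulative inflow and outflow of this commodity and walk on the $j$-th edge $e$ of $W$. The inflow of the first edge is given by $h_i^W$, and the outflow of each edge is the inflow of the next. Let $F_e^+$ be the sum of the $F_a^+$ belonging to $e$. A particle entering $e$ at time $\theta$ leaves it at time $T_e(\theta)$, where

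$$
T_e(\theta)=\tau_e+\max_{0\le\sigma\le\theta}\Big(\sigma+\frac{F_e^+(\theta)-F_e^+(\sigma)}{\nu_e}\Big),
\qquad F_a^-(T_e(\theta))=F_a^+(\theta). \tag{1}
$$

In particular, $T_e$ is continuous and nondecreasing, and $T_e(\theta)\ge\theta+\tau_e$.

### 2.2 Regret and Equilibria

The *cost* $c_i^W(h,\theta)$ is the travel time along $W$ for departure at $\theta$, plus a constant price that may depend on $i$ and $W$. The *regret* and the *gap* are

$$
r_i^W(h,\theta)=c_i^W(h,\theta)-\min_{Q\in\mathcal W_i}c_i^Q(h,\theta),\qquad
\operatorname{Gap}(h)=\sum_{i,W}\int_0^T h_i^W(\theta)\,r_i^W(h,\theta)\,d\theta .
$$

Let $X_r(h)$ be the volume of flow with regret at least $r$. We call $h$ an *$\varepsilon$-equilibrium* if $X_r(h)=0$ for all $r>\varepsilon$. It is a *dynamic equilibrium* if $\operatorname{Gap}(h)=0$.

We need one regularity property, which is proved in the appendix.

**Lemma 2.1.** *Regrets are bounded. There is a constant $L\ge1$, depending only on the instance, such that*
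$$|r_i^W(h,\theta)-r_i^W(h',\theta')|\le L\big(\|h-h'\|+|\theta-\theta'|\big)$$
*for all $i$, $W$, all $h,h'\in K$ and all $\theta,\theta'\in[0,T]$.*

## 3 Route Adjustment and Overtaking

### 3.1 Adjustment Processes

Consider a sequence $h^0,h^1,\dots$ in $K$, indexed by days. Put

$$\Delta_i^{k,W}=h_i^{k+1,W}-h_i^{k,W},\qquad m_i^k=\sum_{W\in\mathcal W_i}|\Delta_i^{k,W}|.$$

A *response function* is a nondecreasing map $\varphi:\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ with $\varphi(0)=0$.

**Definition 3.1.** The sequence is a *$\varphi$-process* with step sizes $\alpha_k\ge0$ and share $\kappa\in(0,1]$ if, for all $k,i,W$ and almost all $\theta$,

$$
\Delta_i^{k,W}(\theta)\ \ge\ \kappa\, m_i^k(\theta)-\alpha_k\,\varphi\big(r_i^W(h^k,\theta)\big). \tag{2}
$$

It is *responsive* if for every $r$ with $\varphi(r)>0$ there is a $c>0$ such that
$$\|h^{k+1}-h^k\|\ge c\min\{\alpha_k,1\}\,X_r(h^k)\quad\text{for all }k.$$

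Condition (2) does not prescribe which drivers move on a given day. It allows them all to move at once, and it allows much of the moving flow to choose badly. Responsiveness excludes processes that stall.

Our main example is the update

$$
h_i^{k+1,W}(\theta)=\Big[h_i^{k,W}(\theta)-\alpha_k\,\varphi\big(r_i^W(h^k,\theta)\big)+v_i^k(\theta)\Big]_+, \tag{FP}
$$

where $v_i^k(\theta)$ is chosen so that $h^{k+1}\in K$. For $\varphi(r)=r$ this is the update of [5], because subtracting the minimum cost only changes $v_i^k$. For $\varphi(r)=[r-\varepsilon]_+$ it is the route-choice version of the update in [7].

**Lemma 3.2.** *The update* (FP) *defines a responsive $\varphi$-process with $\kappa=1/(2\max_i|\mathcal W_i|)$.*

*Proof.* Fix $k,i,\theta$ and omit them. For $v=0$, the right-hand sides of (FP) sum to at most $u$, so we can take $v\ge0$. Then
$$v-\alpha\varphi(r^W)\le\Delta^W\le v.$$
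The $\Delta^W$ sum to zero, so $m\le2|\mathcal W_i|v$. This gives (2).

A cheapest walk gains exactly $v$. Let $W$ have regret at least $r>0$. If $W$ keeps some flow, then $\alpha\varphi(r)\le v-\Delta^W\le m$. Otherwise $h^W\le m$. In both cases $m\ge\min\{1,\alpha\varphi(r)/U\}\,h^W$. Summing over these walks and integrating gives responsiveness. ∎

**Example 3.3 (trial and error).** Suppose that a fraction $\min\{1,\alpha_k\varphi(r)\}$ of the drivers with regret $r$ reconsider. Each draws a walk from a distribution that gives every walk probability at least $\beta>0$, such as the uniform or a logit distribution. If the reconsidering flow has rate $R$, then every walk receives at least $\beta R$, and $\beta R\le m\le2R$. This is a responsive $\varphi$-process with step sizes $U\alpha_k$ and $\kappa=\beta/2$.

### 3.2 The Overtaking Loss

A *cut* is a vector $z\in\mathbb R_{\ge0}^I$. Commodity $i$ is *open* if $z_i<T$, and the cut is *complete* if no commodity is open. We measure the flow that departs before the cut by

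$$\|g\|_z=\sum_{i,W}\int_0^{\min\{z_i,T\}}|g_i^W|.$$

**Definition 3.4.** The *overtaking loss* of an instance is

$$
\omega=\sup_{z\text{ incomplete},\ h\in K}\ \ \min_{i\text{ open},\ Q\in\mathcal W_i}\ \ \sup_{h'\in K:\ \|h-h'\|_z=0}\ r_i^Q(h',z_i).
$$

So once the traffic before a cut is fixed, some driver at the cut can secure regret at most $\omega$, whatever the remaining drivers do. We call a minimizing pair $(i,Q)$ a *leader* for $(z,h)$.

For an arbitrary $h'\in K$, compare $h'$ with the walk-flow that equals $h$ before the cut and $h'$ after it. Lemma 2.1 shows that a leader satisfies

$$
r_i^Q(h',\theta)\le\omega+L\big(\|h-h'\|_z+\theta-z_i\big)\qquad\text{for all }\theta\in[z_i,T]. \tag{3}
$$

A set $I_0\subseteq I$ *has a hub* if two conditions hold:

- every $i\in I_0$ may use all simple $s_i,t_i$-paths and pays no prices;
- some node lies on every $s_i,t_j$-walk of $G$, for all $i,j\in I_0$ (including walks without edges).

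A common source is a hub, and so is a common sink. A single bridge that separates all sources from all sinks also provides one. We speak of a *hub instance* if $I$ itself has a hub.

**Lemma 3.5.** *Suppose that $I_0$ has a hub and that the other commodities have total volume $\mu$. Then $\omega\le2L\mu$. In particular, hub instances have $\omega=0$.*

*Proof.* Fix an incomplete cut $z$ and $h\in K$. For $h'$ with $\|h-h'\|_z=0$, let $h''$ equal $h'$ on $I_0$ and $h$ on the other commodities. Then $\|h'-h''\|\le2\mu$. It suffices to find an open $i$ and a walk $Q$, independent of $h'$, with $r_i^Q(h'',z_i)=0$.

Let $J$ be the set of open commodities in $I_0$. If $J$ is empty, then $h''=h$, and a cheapest walk of any open commodity will do.

Otherwise, let $\ell_v\le\infty$ be the earliest time at which $v$ can be reached under $h$ by starting at some $s_j$, $j\in J$, at time $z_j$. Then $\ell_{s_j}\le z_j$, and $\ell_w\le T_e(\ell_v)$ for every edge $e=vw$. Call $e$ *tight* if $\ell_w=T_e(\ell_v)<\infty$. By Dijkstra's algorithm, every node with a finite label is reached by a tight path from some $s_j$ with $j\in J$ and $\ell_{s_j}=z_j$.

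Take such a path to the hub, and let $i$ be its commodity. Next take such a path to $t_i$. It contains the hub, so splicing the two paths gives a tight $s_i,t_i$-walk $Q$. Labels increase strictly along $Q$. Hence $Q$ is simple and belongs to $\mathcal W_i$.

*Claim. For every edge $e=vw$, the functions $F_a^+$ belonging to $e$ are the same for $h$ and $h''$ on $[0,\ell_v]$.*

Let $\tau=\min_e\tau_e$. We prove agreement on $[0,\min\{n\tau,\ell_v\}]$ by induction on $n$, the case $n=0$ being trivial. If it holds for $n$, then by (1) the outflows of $e$ agree up to time
$$T_e(\min\{n\tau,\ell_v\})\ge\min\{(n+1)\tau,\ell_w\}.$$
Departures from $w$ agree up to time $\ell_w$, because $\ell_{s_j}\le z_j$ for $j\in J$. Hence the inflows of all edges leaving $w$ agree up to $\min\{(n+1)\tau,\ell_w\}$. This proves the claim.

Thus the values $T_e(\ell_v)$ are the same for $h$ and $h''$. Under $h''$, a particle that starts along $Q$ at time $z_i$ arrives at time $\ell_{t_i}$. Since exit times are nondecreasing, no walk starting from $s_i$ at time $z_i$ reaches any node $v$ before $\ell_v$. So $Q$ has regret zero. ∎

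Away from equilibrium, a driver on a poor route can still be overtaken and delayed by later drivers. Early departures therefore do not evolve independently of later ones, even when $\omega=0$.

## 4 Convergence of Adjustment Processes

The proof of our main theorem has two parts. While little flow moves before a cut, the leader's walk absorbs flow from the drivers just behind the cut, which limits how much they can move. We then divide the days into blocks of little movement and advance a separate cut in each block. Each advance multiplies the movement by at most a constant. The integral condition says that the cuts reach $T$ before this growth becomes significant.

**Theorem 4.1.** *Let $(h^k)$ be a $\varphi$-process on any instance, with any start and any step sizes.*

*(a) If $\varphi(\varepsilon)=0$ for some $\varepsilon>\omega$, then*
$$\sum_{k\ge0}\|h^{k+1}-h^k\|\le\exp\Big(C+\frac{C}{\varepsilon-\omega}\Big),$$
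*where $C$ depends only on the instance and on $\kappa$.*

*(b) If $\omega=0$ and $\int_0^1\log\varphi(r)\,dr=-\infty$, then for every $\eta>0$ there is a constant $C_\eta$ with*
$$\sum_{k<N}\|h^{k+1}-h^k\|\le C_\eta+\eta\sum_{k<N}\alpha_k\qquad\text{for all }N.$$
*It depends only on $\eta$, $\varphi$, $\kappa$ and the instance.*

A *block* is a set $B=\{a,\dots,b\}$ of consecutive days. Put

$$M(B,z)=\sum_{k\in B}\|h^{k+1}-h^k\|_z,\qquad \alpha(B)=\sum_{k\in B}\alpha_k,\qquad \lambda=\frac{\kappa}{2|I|U}.$$

We call $B$ *$\rho$-quiet* for $z$ if $M(B\setminus\{b\},z)\le\rho$. Then $\|h^k-h^{k'}\|_z\le\rho$ for all $k,k'\in B$. The last step of a quiet block may be large.

**Lemma 4.2.** *Let $B$ be $\rho$-quiet for an incomplete cut $z$. One can raise an open coordinate of $z$ by $\lambda\rho$ so that the new cut $z'$ satisfies*

$$M(B,z')\le M(B,z)+\frac\rho2\Big(1+\varphi(\omega+2L\rho)\,\alpha(B)\Big).$$

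*Proof.* Let $(i,Q)$ be a leader for $(z,h^a)$, and raise $z_i$. For $k\in B$ and $\theta\in[z_i,z_i']\cap[0,T]$, inequality (3) gives $r_i^Q(h^k,\theta)\le\omega+2L\rho$.

Sum (2) for $W=Q$ over $k\in B$. The left-hand side telescopes to at most $U$. Therefore

$$
\kappa\sum_{k\in B}m_i^k(\theta)\le U+\varphi(\omega+2L\rho)\,\alpha(B) \tag{4}
$$

for almost all such $\theta$. Now integrate over $\theta$, using $\lambda/\kappa\le1/(2U)$ and $U\ge1$. ∎

**Lemma 4.3.** *Let $0<\rho_0\le\dots\le\rho_{n-1}\le1$ and $\beta\ge0$ satisfy*

$$\lambda\sum_{j<n}\rho_j\ge|I|(T+1),\qquad \varphi(\omega+2L\rho_j)\le\beta\,3^j\quad(0\le j<n).$$

*Then, for all $N$,*
$$\sum_{k<N}\|h^{k+1}-h^k\|\le3^n\Big(1+\beta\sum_{k<N}\alpha_k\Big).$$

*Proof.* Put $D=\sum_{k<N}\alpha_k$, $y_j=3^j(1+\beta D)$ and $\rho_n=1$. For $j=0,\dots,n$, we construct a partition of $\{0,\dots,N-1\}$ into at most $y_j$ blocks $B$, each with its own cut $z_B$, such that

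$$\sum_B M(B,z_B)\le\rho_jy_j. \tag{5}$$

For $j=0$, take a single block with the zero cut.

Suppose that stage $j$ is given. Scan each block $B$ from left to right, and end a sub-block as soon as its movement with respect to $z_B$ exceeds $\rho_j$. This produces at most $1+M(B,z_B)/\rho_j$ sub-blocks. They inherit the cut $z_B$ and are $\rho_j$-quiet for it. By (5), there are now at most $2y_j$ blocks.

Apply Lemma 4.2 with $\rho_j$ to each block whose cut is incomplete. The sum in (5) becomes at most

$$\rho_jy_j+\frac{\rho_j}{2}\big(2y_j+\beta3^jD\big)\le3\rho_jy_j\le\rho_{j+1}y_{j+1}.$$

This completes stage $j+1$.

Only open coordinates are raised, so all coordinates stay below $T+1$. A cut that is incomplete at stage $n$ was raised in every round. Its coordinates would sum to at least $|I|(T+1)$, which is impossible. Hence all final cuts are complete, and (5) for $j=n$ is the assertion. ∎

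*Proof of Theorem 4.1.* For (a), apply Lemma 4.3 with $\beta=0$ and

$$\rho_j=\rho=\min\Big\{1,\frac{\varepsilon-\omega}{2L}\Big\},\qquad n=\Big\lceil\frac{|I|(T+1)}{\lambda\rho}\Big\rceil.$$

For (b), let $a_l=\sup\{r\in[0,1]:\varphi(r)\le3^{-l}\}$. This sequence is nonincreasing, and

$$\sum_{l\ge1}a_l=\int_0^1\Big\lfloor\max\Big\{0,\log_3\frac1{\varphi(r)}\Big\}\Big\rfloor\,dr=\infty.$$

In particular, every $a_l$ is positive. Choose $l_0$ with $3^{-l_0}\le\eta$. Then choose $n$ so large that the numbers

$$\rho_j=\frac{a_{l_0+n-j}}{4L}\qquad(0\le j<n)$$

satisfy $\lambda\sum_j\rho_j\ge|I|(T+1)$. They are nondecreasing, and $\varphi(2L\rho_j)\le3^{j-l_0-n}$. Lemma 4.3 with $\beta=3^{-l_0-n}$ gives the bound $3^n+3^{-l_0}\sum_{k<N}\alpha_k$. ∎

**Corollary 4.4.** *Let $(h^k)$ be a responsive $\varphi$-process with $\sum_k\alpha_k=\infty$.*

*(a) If $\varphi$ vanishes exactly on $[0,\varepsilon]$ and $\varepsilon>\omega$, then $h^k$ converges to an $\varepsilon$-equilibrium, in norm and almost everywhere.*

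*(b) Let $\omega=0$, let $\varphi$ be positive on $(0,\infty)$ with $\int_0^1\log\varphi=-\infty$, and let the step sizes be bounded. Then*
$$\lim_{N\to\infty}\frac{\sum_{k<N}\alpha_k\operatorname{Gap}(h^k)}{\sum_{k<N}\alpha_k}=0.$$

*Proof.* (a) By Theorem 4.1(a), the sequence converges in both senses to some $h\in K$. Let $r'>r>\varepsilon$. Responsiveness gives $\sum_k\min\{\alpha_k,1\}X_r(h^k)<\infty$, so $\liminf_kX_r(h^k)=0$. Regrets converge uniformly by Lemma 2.1. Hence $X_{r'}(h)\le X_r(h^k)+\|h-h^k\|$ for large $k$, and $X_{r'}(h)=0$.

(b) By Theorem 4.1(b) and responsiveness, the weighted mean of $X_r(h^k)$ tends to zero for every $r>0$. If $R$ bounds all regrets, then $\operatorname{Gap}(h^k)\le r|I|UT+RX_r(h^k)$. Now let $r\to0$. ∎

### 4.1 Special Cases

#### 4.1.1 The Fixed-Point Algorithm

Consider a hub instance and any constant step size. With $\varphi(r)=[r-\varepsilon]_+$ and $\varepsilon>0$, the iterates of (FP) converge to an $\varepsilon$-equilibrium. With $\varphi(r)=e^{-1/r}$, the fixed points of (FP) are exactly the dynamic equilibria, and the gap tends to zero along a set of iterations of density one.

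The first statement survives discretization. Suppose that the regrets used in (FP) are computed from approximate costs and are wrong by at most $\zeta<\varepsilon$. The proof of Lemma 3.2 then gives (2) for the response $[r+\zeta-\varepsilon]_+$, and it gives the responsiveness inequality for all $r>\varepsilon+\zeta$. So the iterates converge to an $(\varepsilon+\zeta)$-equilibrium.

In particular, one may evaluate costs at the midpoints of a time grid, as in [5, Algorithm 1]. For mesh $\delta$, Lemma 2.1 gives $\zeta\le L\delta/2$.

#### 4.1.2 Route Swapping and Successive Averages

Consider a hub instance with a common source. A *Dijkstra path* for departure time $\theta$ is a path that reaches each of its nodes as early as possible.

**Proposition 4.5.** *On such an instance, Theorem 4.1 and Corollary 4.4 remain true if (2) is replaced by the following two conditions:*

- *every walk satisfies $\Delta_i^{k,W}(\theta)\ge-\alpha_k\varphi(r_i^W(h^k,\theta))$;*
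- *some Dijkstra path $Q\in\mathcal W_i$ for $h^k$ and $\theta$ satisfies $\Delta_i^{k,Q}(\theta)\ge\kappa m_i^k(\theta)$.*

*Proof.* Condition (2) was used only to derive (4). In Lemma 4.2, choose $i$ with the smallest $z_i$, and fix $\theta\in[z_i,z_i']$ with $\theta<T$. Let $Q_k$ be the path given by the second condition on day $k\in B$.

By the proof of Lemma 3.5, $(i,Q_k)$ is a leader for $h^k$ and the cut $(\theta,\dots,\theta)$. No coordinate of this cut exceeds the corresponding coordinate of $z$ by more than $\lambda\rho$. So (3) gives, for all $k'\in B$,
$$r_i^{Q_k}(h^{k'},\theta)\le L(\rho+2|I|U\lambda\rho)\le2L\rho.$$

On each day $k'\in B$, the total flow on the set $\{Q_k:k\in B\}$ therefore grows by at least $\kappa m_i^{k'}(\theta)-|\mathcal W_i|\alpha_{k'}\varphi(2L\rho)$. Summing gives (4) with all step sizes multiplied by $\max_i|\mathcal W_i|$. This factor only changes $C_\eta$. ∎

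Two classical rules satisfy these conditions, after multiplying the step sizes by a constant:

- Smith's rule moves the flow $\alpha_kh^W\varphi([c^W-c^Q]_+)$ from $W$ to $Q$, with steps small enough to keep flows nonnegative. Every cheapest walk receives at least a $1/|\mathcal W_i|$ share of the moved flow.
- Successive averages with a band move a fraction $\alpha_k$ of the drivers with regret above $\varepsilon$ to a Dijkstra path.

Both are responsive. So with any positive band and $\sum_k\alpha_k=\infty$, both converge to an $\varepsilon$-equilibrium.

#### 4.1.3 Electric Vehicles

Suppose first that the conventional traffic has a hub. The EVs may have arbitrary sources, sinks, batteries and prices, and every edge may be congested. If the EVs have total volume $\mu$, then by Lemma 3.5 every band $\varepsilon>2L\mu$ guarantees convergence to an energy-feasible $\varepsilon$-equilibrium.

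No bound on the volume is needed in the following setting:

- queues form only at charging stations;
- each charging option is one edge that fills the battery and has no price;
- all vehicles have the same battery capacity and consumption;
- the vehicles share their sink, or they share their source and initial charge.

Here an energy-feasible walk consists of charging edges and of road legs between them. The feasibility of a leg does not depend on earlier legs.

Form an auxiliary network from the charging edges, with separate end nodes, together with the sinks and one source for each pair of origin and initial charge. Add an uncongested edge for each fastest feasible leg. Legs of duration zero can be avoided without changing regrets: add a constant to all first legs, and move a little transit time from each charging edge to the legs that follow it.

Since exit times are nondecreasing, the simple paths of this network always contain a fastest energy-feasible walk. The auxiliary instance has a hub. Hence both parts of Corollary 4.4 apply to these walks with $\omega=0$.

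## 5 Limits of Convergence

### 5.1 The Integral Condition Is Necessary

**Theorem 5.1.** *Let $\varphi$ be a response function that is positive on $(0,\infty)$. The following are equivalent.*

1. *$\int_0^1\log\varphi(r)\,dr=-\infty$.*
2. *On every hub instance, every responsive $\varphi$-process with unit step sizes has mean gap tending to zero.*

*If the integral is finite, there is such a process on two parallel edges with constant inflow whose movement and gap are at least some $\gamma>0$ on every day.*

*Proof.* By Corollary 4.4, it suffices to prove the last sentence. We construct oscillations that are slow and small near $\theta=0$ and repeatedly double their frequency as $\theta$ grows.

Take two parallel edges with $\nu=\tau=1$ and inflow $4$ on $[0,1]$. Write their flows on day $k$ as $2+y_k/2$ and $2-y_k/2$, with $|y_k|\le1$. Both edges are saturated, so the first is slower than the second by
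$$Z_k(\theta)=\int_0^\theta y_k.$$
Condition (2) holds with $\kappa=1/2$ provided that, wherever $y_{k+1}(\theta)\ne y_k(\theta)$,

$$
(y_{k+1}-y_k)Z_k<0\qquad\text{and}\qquad|y_{k+1}-y_k|\le\varphi(|Z_k|). \tag{6}
$$

We call $k\mapsto Z_k(\theta)$ the *profile* at $\theta$, and describe how it changes with $\theta$. Taking $y\equiv\pm1$ adds a constant to the profile and satisfies (6). We call this a *shift*.

*Transfers.* Fix a unit $\rho>0$ and a periodic profile $\rho f$. A *slot* is an interval of days, repeated with the period. For disjoint slots $A$ and $B$, let $g$ be the periodic function that rises linearly from $0$ to $1$ on $A$, falls linearly to $0$ on $B$, and is constant in between. Suppose that both slots have length at least $1/\varphi(\rho/2)$ and that

$$
\min_B(f+tg)-\max_A(f+tg)\ge1\qquad\text{for all }t\in[0,1]. \tag{7}
$$

Put $c(t)=\max_A(f+tg)+1/2$. After a shift that ends at $\theta_0$, set
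$$Z(\theta_0+\rho t)=\rho\big(f+tg-c(t)\big),\qquad 0\le t\le1.$$
Then $y=g-c'(t)$ lies in $[-1,1]$. From day to day, $y$ increases only on $A$, where $Z\le-\rho/2$, and decreases only on $B$, where $Z\ge\rho/2$. Hence (6) holds. This *transfer* changes $f$ into $f+g$, up to a constant.

An *up-slot* or *down-slot* is a slot on which $f$ changes linearly by $+1$ or $-1$. Condition (7) holds in each of the following cases.

- (i) $A$ is flat at height $x$, and $B$ is flat at height at least $x+2$. The transfer creates an up-slot at $A$ and a down-slot at $B$.
- (ii) $A$ is flat at height $x$, and $B$ is an up-slot starting at height at least $x+1$. The transfer moves the up-slot to $A$.
- (iii) $A$ is a down-slot ending at height $x$, and $B$ is flat at height at least $x+2$. The transfer moves the down-slot to $B$.

An *$(n,\rho)$-profile* has period $64\cdot2^n$ and is zero except for one trapezoid per period. The trapezoid has height $2\rho$, and its two ramps and its plateau each have length $4\cdot2^n$.

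*Claim. Let $\varphi(\rho/2)\ge2^{-n}$ and $p\in\{1,2\}$. An $(n+1,\rho)$-profile can be turned into an $(n,p\rho)$-profile on a $\theta$-interval of length $O(\rho)$, subject to (6) and with $|Z|=O(\rho)$ throughout.*

In units of $\rho$, the given trapezoid has two up-slots and two down-slots. Apply (i) $4p-2$ times with slots of length $2^n$, taking $A$ just before the bump and $B$ at the end of its current plateau. The bump now has height $4p$ and length at most $30\cdot2^n$. The rest of the period has room for the two new trapezoids, which have length $12\cdot2^n$ and start $64\cdot2^n$ days apart. Divide each of their ramps into $2p$ equal slots. These have length at least $2^n$.

First build the trapezoid that directly follows the old bump. Fill its up-slots from last to first by (ii), each time taking the topmost up-slot of the old bump. Here $A$ lies at the bottom of the profile, and $B$ starts at least $2p-1\ge1$ higher. Then fill its down-slots from last to first by (iii), each time taking the last down-slot of the old bump. Here $A$ ends at the bottom, and $B$ lies $2p\ge2$ higher.

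The old bump now has height $2p$. Building the second trapezoid in the same way removes it. We have used at most $22$ transfers, and all heights and shifts are $O(\rho)$. This proves the claim.

*Choice of scales.* Let $b_n=\inf\{r:\varphi(r)\ge2^{-n}\}$ for $n\ge n_0$, with $n_0$ large. Finiteness of the integral gives $\sum_nb_n<\infty$. Let $d_n$ be the smallest power of two exceeding $4b_n+2^{-n}$, and define
$$\rho_{n_0}=d_{n_0},\qquad\rho_{n+1}=\max\{\rho_n/2,\ d_{n+1}\}.$$
Then $\rho_n/\rho_{n+1}\in\{1,2\}$, $\varphi(\rho_{n+1}/2)\ge2^{-n}$ and $\sum_n\rho_n\le2\sum_nd_n$.

By the claim, each $(n+1,\rho_{n+1})$-profile can be turned into an $(n,\rho_n)$-profile. Translate these constructions in $k$ so that their profiles match. Concatenate their $\theta$-intervals so that they accumulate at $0$ as $n\to\infty$. For large $n_0$, the total length is below $1/2$. Every $Z_k$ is $1$-Lipschitz and tends to zero as $\theta\to0$, so it defines a walk-flow.

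Finally, shift the last profile so that it takes both signs and never vanishes. On a short further interval, use a periodic sequence $y_k$ whose increments are small, nonzero and opposite in sign to $Z_k$. Put $y=0$ afterwards. Condition (6) holds because $\varphi$ is positive. This short interval contributes positive movement and gap on every day, uniformly by periodicity. In particular, the process is responsive. ∎

Thus $\varphi(r)=\exp(-r^{-a})$ guarantees convergence throughout the class exactly when $a\ge1$, and no power $r^a$ does. The construction exploits that drivers with different departure times may react on different days.

**Remark 5.2.** The exponential bound in Theorem 4.1(a) is necessary. Let $\varphi$ be the indicator function of $(\varepsilon,\infty)$, and put $\rho=4\varepsilon$. One period of an $(n,\rho)$-profile can be produced from the zero profile: shift down by $4\rho$, add the rising ramp, shift up by $8\rho$, add the falling ramp, and shift back. Apply the claim $n=\Theta(1/\varepsilon)$ times with $p=1$, and freeze the process after this period. The total movement is $\Omega(\varepsilon2^n)$.

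### 5.2 Successive Averages Fail with Two Bottlenecks

Consider one commodity with inflow $3$ on $[0,4]$ in the following network.

| edge | $e_1=sv$ | $e_2=sv$ | $e_3=vt$ | $e_4=st$ |
|---|---|---|---|---|
| $\tau_e$ | 1 | 3 | 1 | 5 |
| $\nu_e$ | 1 | 3 | 2 | 3 |

The routes are $W_1=(e_1,e_3)$, $W_2=(e_2,e_3)$ and $W_3=(e_4)$. Each day, and for each departure time, a fraction $\alpha$ of the drivers who are not on a fastest route move to a fastest route.

**Theorem 5.3.** *There is a $\gamma>0$ such that, for every sufficiently small $\alpha>0$, some initial flow leads to $\operatorname{Gap}(h^k)\ge\gamma$ for all $k$.*

*Proof.* Use the route flows $(3,0,0)$ on $[0,1]$ and $(1,2,0)$ on $[1,3]$. These drivers are on fastest routes whatever happens later, so they never move.

For departure at $3+\xi$ we use flows within $1/4$ of $(1,1,1)$. Put
$$a(\xi)=\int_3^{3+\xi}(h^{W_1}-1),\qquad b(\xi)=\int_3^{3+\xi}(h^{W_2}-1).$$
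The routes $W_1$ and $W_2$ reach $v$ at times $6+\xi+a(\xi)$ and $6+\xi$. If $6+\sigma$ is the earlier of these times, the corresponding route reaches $t$ at time $8+\sigma+b(\sigma)/2$. A strictly later arrival at $v$ gives a strictly later arrival at $t$. The route $W_3$ arrives at time $8+\xi$. With $e(\xi)=2a(\xi)+b(\xi+a(\xi))$, the unique fastest route is therefore

$$
W_1\ \text{ if }a<0,\ e<0;\qquad W_2\ \text{ if }a>0,\ b<0;\qquad W_3\ \text{ if }b>0,\ e>0. \tag{8}
$$

Values of $b$ beyond $\xi=1$ do not affect these implications.

*A travelling wave.* Split $[0,3p)$ into consecutive intervals $J_1,J_2,J_3$ of lengths $p_1,p_2,p_3$. Let $\beta:\mathbb R\to\mathbb R^3$ be $3p$-periodic and equal to three times the $j$-th unit vector on $J_j$. For a small $\lambda>0$, put $d=\alpha/\lambda$ and

$$g(x)=\alpha\sum_{n\ge1}(1-\alpha)^{n-1}\beta(x-nd),\qquad h^k(3+\xi)=g(\ln\xi+kd).$$

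Then $g(x+d)=(1-\alpha)g(x)+\alpha\beta(x)$. So $(h^k)$ follows the rule if $W_j$ is the unique fastest route whenever $x=\ln\xi+kd$ lies in the interior of $J_j$ modulo $3p$. Define

$$A_j(x)=\int_0^\infty e^{-y}\big(g_j(x-y)-1\big)\,dy,$$
$$E(x)=2A_1(x)+\big(1+A_1(x)\big)\,A_2\big(x+\ln(1+A_1(x))\big).$$

Then $(a,b,e)=\xi\,(A_1,A_2,E)(x)$, so we need the signs in (8) for $A_1,A_2,E$.

*Approximation.* Let $p\in[\ln\frac32,\ln2]$ and $p_j=p(1+\lambda\sigma_j)$ for $j=1,2$, where $|\sigma_j|\le S$ for a constant $S$. For fixed $\lambda$ and $\alpha\to0$, the sums defining $g$ converge uniformly in $x$ and in these parameters to
$$\tilde g(x)=\int_0^\infty\lambda e^{-\lambda y}\beta(x-y)\,dy.$$
We take $\alpha$ so small that $|g-\tilde g|\le\lambda^2$. Since $\tilde g'=\lambda(\beta-\tilde g)$ and $\tilde g$ has the same mean $\bar\beta$ as $\beta$, we obtain
$$g=\bar\beta+\lambda\Gamma+O(\lambda^2),$$
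where $\Gamma$ is the primitive of $\beta-\bar\beta$ with mean zero.

Let $B$ be the $3p$-periodic $C^1$ function with mean zero that satisfies $B''+B'=2$ on $(0,p)$ and $B''+B'=-1$ on $(p,3p)$. From $A_j'+A_j=g_j-1$ we get

$$
A_1/\lambda=\sigma_1+B+O(\lambda),\qquad A_2/\lambda=\sigma_2+B(\cdot-p)+O(\lambda),\qquad E=2A_1+A_2+O(\lambda^2). \tag{9}
$$

These estimates hold uniformly for the functions and, almost everywhere, for their derivatives.

*Choice of parameters.* Put $F=B-B(p)$ and $H=2F+F(\cdot-p)$. With $q=e^{-p}$ and $Y=3/(1+q+q^2)$, we have $F'(x)=Ye^{p-x}-1$ on $[p,3p]$. Hence
$$F(2p)=Y(1-q)-p,\qquad F(0)=Y(1-q^2)-2p,$$
$$H(0)=Y(1-q)(3+2q)-5p.$$
At the two ends of the range of $p$, the value $H(0)$ is $\frac{39}{19}-5\ln\frac32>0$ and $\frac{24}{7}-5\ln2<0$.

Consider the following continuous functions of $(\sigma_1,\sigma_2,p)$:
$$\Phi_1=A_1(p_1)/\lambda,\qquad\Phi_2=A_2(p_1+p_2)/\lambda,\qquad\Phi_3=E(0)/\lambda-2\Phi_1-\Phi_2.$$
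Up to $O(\lambda)$ they equal $\sigma_1+B(p)$, $\sigma_2+B(p)$ and $H(0)$. For $S>\max_p|B(p)|$ and small $\lambda$, each has opposite signs on the corresponding two faces of the parameter box. By the Poincaré–Miranda theorem, they have a common zero. There,

$$A_1(p_1)=A_2(p_1+p_2)=E(0)=0, \tag{10}$$

and $(A_1,A_2,E)/\lambda$ is within $O(\lambda)$ of $(F,F(\cdot-p),H)$, including derivatives. As $\lambda\to0$, the chosen $p$ approaches the compact set of values with $H(0)=0$.

*The signs.* Suppose that $H(0)=0$, that is, $F(0)=-F(2p)/2$. The function $F$ is strictly convex on $[0,p]$ and strictly concave on $[p,3p]$, and $F(p)=0$. Concavity gives $F(2p)>F(3p)/2=-F(2p)/4$, so $F(2p)>0>F(0)$. Consequently,
$$F<0\text{ on }[0,p),\qquad F>0\text{ on }(p,2p],\qquad F'(p)>0.$$
On $(0,p)$ we have $H''(x)=Y(2+q)e^{-x}>0$, and $H(p)=F(0)<0$. On $[2p,3p]$, the function $H$ is concave, and $H(2p)=2F(2p)>0$. Consequently,
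$$H<0\text{ on }(0,p],\qquad H>0\text{ on }[2p,3p),\qquad H'(0)<0.$$

These are the signs required by (8). The zeros at $p$, $2p$ and $0$ are transversal, and (10) places the perturbed zeros exactly at the endpoints of the $J_j$. So the signs hold for $A_1,A_2,E$ once $\lambda$ is small. Fix such a $\lambda$.

On the first half of $J_2$, the regret of $W_3$ is $-b/2\ge c\lambda\xi$, with $c>0$ independent of $\alpha$. This route carries flow at least $3/4$. On every day, the range $\xi\in[1/8,1]$ covers a full period of $x$. This gives the lower bound on the gap. ∎

By Proposition 4.5, any positive band turns this rule into a convergent one.

### 5.3 Battery Constraints Can Prevent Convergence

**Theorem 5.4.** *There are an EV instance with one source and one sink, an initial flow and an $\varepsilon_0>0$ with the following property. For all $\varepsilon\in[0,\varepsilon_0]$ and all step sizes $\alpha_k\le1$, the update* (FP) *with $\varphi(r)=[r-\varepsilon]_+$ satisfies $\operatorname{Gap}(h^k)\ge1/10$ for all $k$.*

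*Proof.* We specify each walk by its bottlenecks and join these by private uncongested edges. A commodity consumes no energy on its own walks and more than its battery capacity on every other edge. The walks of one commodity will be internally disjoint, so no further walks are energy-feasible.

Let $M$ be a large integer. For $j\in\mathbb Z_3$, *group* $j$ enters at rate $M$ during $[0,1/M]$ and chooses between walks $A_j$ and $B_j$. Let $x_j\in[0,1]$ be its volume on $A_j$. All other commodities have a single walk.

- The walk $A_j$ passes $M$ edges of capacity $1$. Each also carries its own stream of rate $1$, which starts before the group arrives and lasts sufficiently long. Once the group has passed, the cumulative outflow of each stream is reduced by exactly $x_j$.
- These $M$ streams then enter an edge of capacity $M$, on which another commodity has just built a queue of volume $2M$. This edge is the only bottleneck of $B_{j+1}$. Group $j+1$ reaches it after all the reductions have arrived, and waits $2-x_j+O(1/M)$.
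- The walk $A_j$ ends with an edge of capacity $M$, on which an earlier commodity has built a queue that outlasts the group's arrival. The group leaves it at a fixed time, up to $1/M$.

For suitable transit times of the private edges, we therefore have
$$c^{A_j}-c^{B_j}=x_{j-1}-\tfrac12+O(1/M)\qquad\text{on }[0,1/M].$$

For $n\in\mathbb Z$, put $z_n=(-1)^n(h^{A_n}-h^{B_n})/M$, reading the indices of walks modulo $3$. Let $\bar z_n$ be the mean of $z_n$ on $[0,1/M]$. Then $z_{n+3}=-z_n$, and (FP) becomes

$$z_n\ \leftarrow\ \Pi\Big(z_n+\frac{\alpha_k}{2M}\big(\bar z_{n-1}+O(\delta)\big)\Big),\qquad\delta=\frac1M+\varepsilon_0,$$

where $\Pi$ is the projection onto $[-1,1]$.

Say that the flow is in *state $n$* if $z_{n-1}\equiv1$, $|z_n+\frac14|\le\frac1{20}$ and $z_{n+1}\equiv-1$. We start in state $0$ and show that, for small $\delta$, the process can only pass from state $n$ to state $n+1$. Let $t$ be the sum of the numbers $\alpha_k/(2M)$ since state $n$.

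As long as $\bar z_{n+1}<-1/4$, we have $\bar z_{n-2}>1/4$, so $z_{n-1}\equiv1$ persists. During this time, and for $t\le3$, the function $z_n$ rises at speed $1+O(\delta)$ until it reaches $1$. The values of $z_{n+1}$ stay within $O(\delta)$ of each other, because $\Pi$ is nonexpansive. Moreover,
$$z_{n+1}\le-1+\tfrac12\big[t-\tfrac15\big]_+^2+O(\delta).$$
When $t$ reaches $4/3$, we thus have $z_n\equiv1$ and still $z_{n+1}<-1/3$. From then on, $z_{n+1}$ rises at speed $1+O(\delta)$. Its mean first reaches $-1/4$ before $t=3$, and at that iteration the flow is in state $n+1$.

Consider any iteration before that one. If $\bar z_n\le1/2$, at least a quarter of group $n$ has regret $1/2-O(\delta)$. Otherwise, more than half of group $n+1$ has regret at least $1/4-O(\delta)$. So the gap is always at least $1/8-O(\delta)$. ∎

## 6 Conclusions

On hub networks, monotonicity can be replaced by a condition on the drivers: they must react slowly enough to very small regrets. For the class of processes studied here, the logarithmic integral of the response function is the exact criterion. On other networks, an indifference band wider than the overtaking loss suffices.

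Three questions remain open. First, Theorem 5.1 shows that inequality (2) alone cannot prove convergence for $\varphi(r)=r$, but the unmodified fixed-point algorithm might still drive the gap to zero on hub networks for other reasons. Second, Corollary 4.4(b) controls the mean gap, and we do not know when the gap of the last iterate tends to zero. Third, particular rules may converge much faster than the exponential bound that is tight for the whole class.

## A Technical Lemma

*Proof of Lemma 2.1.* The inflow rate of every edge is at most $|I|U+\sum_e\nu_e$. By (1), the exit time functions are therefore Lipschitz continuous, uniformly in $h$. No queue exceeds the total volume $|I|UT$, and there are finitely many walks. So there is a time $\bar T$, independent of $h$, by which every walk started in $[0,T]$ is completed. In particular, regrets are bounded.

Fix $h,h'\in K$, and mark the loading of $h'$ by primes. Put

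$$D(t)=\max_{e\in E}\ \sup_{\theta\le t}\ \sum_{a\text{ belonging to }e}\big|F_a^+(\theta)-F_a'^+(\theta)\big|.$$

By (1), $\nu_e|T_e-T_e'|\le2D(t)$ on $[0,t]$. Also by (1), for $\sigma\le\sigma'$,
$$F_e'^+(\sigma')-F_e'^+(\sigma)\le\nu_e\big(T_e'(\sigma')-T_e'(\sigma)\big).$$

Outflows of $e$ vanish before time $\tau_e$. For $\xi\in[\tau_e,t+\tau_e]$, choose $\sigma,\sigma'\le t$ with $T_e(\sigma)=\xi=T_e'(\sigma')$. By symmetry, assume that $\sigma\le\sigma'$. Then

$$
\begin{aligned}
\sum_a\big|F_a^-(\xi)-F_a'^-(\xi)\big|
&=\sum_a\big|F_a^+(\sigma)-F_a'^+(\sigma')\big|\\
&\le D(t)+F_e'^+(\sigma')-F_e'^+(\sigma)\\
&\le D(t)+\nu_e\big(T_e(\sigma)-T_e'(\sigma)\big)\ \le\ 3D(t).
\end{aligned}
$$

Every edge inflow consists of departures and of outflows of other edges. With $\tau=\min_e\tau_e$, it follows that
$$D(t+\tau)\le\|h-h'\|+3|E|\,D(t).$$
Since $D(0)=0$, the value $D(\bar T)$ is at most a constant times $\|h-h'\|$. The same then holds for $|T_e-T_e'|$ on $[0,\bar T]$.

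Arrival times are compositions of boundedly many exit time functions, all of which are uniformly Lipschitz. Hence costs are Lipschitz continuous in $(h,\theta)$, and so are regrets. ∎
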